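\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The maximum number of cycles in a graph of maximum degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the maximum number of cycles in a simple $4$-regular graph on $n$ vertices is $\Theta(\tau^n)$, where $\tau\approx1.8393$ is the tribonacci constant. This closes the exponential gap between a construction of Patk\'os and the upper bound of Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle. More generally, we determine up to a constant factor the maximum number of cycles in a connected simple graph with any prescribed degrees from $\{2,3,4\}$.
\end{abstract}

\section{Introduction}

How many cycles can a $4$-regular graph on $n$ vertices contain? The cycle space of a connected graph with $n$ vertices and $m$ edges has $2^{m-n+1}$ elements. For cubic graphs, this upper bound has the right order of magnitude~\cite{ES}. Degree four is the first case in which it does not. Kir\'aly~\cite{Kir} showed that a simple $4$-regular graph has $O((2-\varepsilon)^n)$ cycles for some small $\varepsilon>0$, and conjectured a bound of $1.99^n$. Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle~\cite{DMNNP} confirmed this by proving the bound $O(1.862^n)$. They also report a construction of Patk\'os with about $1.356^m\approx1.839^n$ cycles. We show that the latter growth rate is the true one.

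\begin{theorem}\label{thm:reg}
Let $\tau\approx1.839287$ be the real root of $x^3=x^2+x+1$. A simple graph with $n$ vertices and maximum degree at most four has $O(\tau^n)$ cycles. The square of the $n$-cycle attains this bound up to a constant factor.
\end{theorem}

Our method remains sharp when the degrees are not all equal. It shows in particular for which degree sequences the cycle space bound has the right order.

\begin{theorem}\label{thm:seq}
Let $n_2,n_3,n_4$ be non-negative integers such that $n_3$ is even and $n=n_2+n_3+n_4$ is sufficiently large. Let $m=n_2+\frac32n_3+2n_4$ and $\xi=n_4-n_2-\frac12n_3$. The maximum number of cycles in a connected simple graph with $n$ vertices, $n_i$ of them of degree $i$, is
$$\Theta\Bigl(2^{m-n}(\tau/2)^{\max(\xi,0)}\Bigr),$$
where the implied constants are absolute.
\end{theorem}

The bound on the maximum degree is essential to our proof. We do not treat graphs that merely have average degree four. Nor do we settle the conjecture from~\cite{DMNNP} that the $5$-regular graphs of Arman and Tsaturian~\cite{AT} are optimal, up to a constant factor, among all simple graphs with $m$ edges.

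Our starting point is the method of~\cite{DMNNP}. One bounds the number of paths between two vertices by a product of weights depending on the degrees, and proves the bound by deleting the first vertex of the path. That induction does not go through with weight $\tau$ for degree four. We therefore run it on $3$-connected graphs only, where smaller weights are valid for degrees two and three. The $2$-cuts created by a deletion are removed by introducing edges that the path is forced to use. Forced edges were used by Eppstein~\cite{Epp} for Hamiltonian cycles in cubic graphs. Removing a $2$-cut may cause a loss. The main point is that a loss caused by a neighbour $x$ of the deleted vertex is always matched by a shortage of paths starting at $x$.

Section~\ref{sec:main} contains the constructions, states the underlying inequality (Theorem~\ref{thm:edge}), and derives Theorems~\ref{thm:reg} and~\ref{thm:seq}. Section~\ref{sec:proof} proves Theorem~\ref{thm:edge} from three lemmas about $2$-cuts, which are established in Section~\ref{sec:post}. No computer search is involved.

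\section{Main Results}\label{sec:main}

\subsection{The constructions}\label{sec:constr}

Let $P_k^2$ be the graph on $v_1,\ldots,v_k$ with edges $v_iv_j$ for $1\le|i-j|\le2$. Any sequence of moves of the forms $v_iv_{i+1}$, $v_iv_{i+2}$ and $v_iv_{i+2}v_{i+1}v_{i+3}$ traces a path. Hence $P_k^2$ has $\Omega(\tau^k)$ paths from $v_1$ to $v_k$, and the square of the $n$-cycle has $\Omega(\tau^n)$ cycles.

For Theorem~\ref{thm:seq} we use three kinds of \emph{beads}, each with two ends of degree two:
\begin{itemize}
\item the triangle, with $2$ paths between its ends;
\item the diamond ($K_4$ minus an edge), with $4$ paths;
\item $S_k=P_k^2+v_2v_{k-1}$ for $k\ge8$, with $\Omega(\tau^k)$ paths.
\end{itemize}
A \emph{necklace} is obtained by arranging beads cyclically and identifying consecutive ends. If $\xi\ge7$, the necklace made of $n_2$ triangles, $n_3/2$ diamonds and $S_{\xi+1}$ has the prescribed degrees. It has $\Omega(2^{n_2+n_3}\tau^\xi)=\Omega(2^{m-n}(\tau/2)^\xi)$ cycles.

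Suppose that $\xi<7$. Put aside a bounded number of vertices, at least nine, so that the remaining ones satisfy $\xi\le0$, $n_4\notin\{1,2\}$ and $n_3\in\{0,4,6,\ldots\}$. Form a necklace of $n_4$ beads, using at most $n_2$ triangles and at most $n_3/2$ diamonds. Add the missing vertices of degree three in pairs, each time subdividing the two edges at an end of a bead and joining the new vertices. This doubles the number of paths through the bead. (If $n_4=0$, start instead from a diamond with its ends joined by an edge, or from a triangle if also $n_3=0$.) Add the missing vertices of degree two by subdivision. The result has $\Omega(2^{m-n})$ cycles.

By the Erd\H{o}s--Gallai criterion, the degrees put aside are realised by a simple graph. For each of its components, choose an edge $u'v'$ on a cycle and an edge $uv$ of the main graph, and replace them by $uu'$ and $vv'$. This makes the graph connected and keeps the lower bound.

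\subsection{Introducing Theorem~\ref{thm:edge}}

Let $\beta(0)=\beta(1)=1$, $\beta(2)=2/\tau$, $\beta(3)=2/\sqrt\tau$ and $\beta(4)=\tau$.

\begin{theorem}\label{thm:edge}
Each edge of a simple graph $G$ of maximum degree at most four lies in at most $\frac{\tau^2}{4}\prod_{v\in V(G)}\beta(\deg v)$ cycles.
\end{theorem}

The three beads require $\beta(2)\beta(4)\ge2$, $\beta(3)^2\beta(4)\ge4$ and $\beta(4)\ge\tau$, and our values give equality in each case. A direct induction would also need $\beta(4)^3\ge3\beta(3)^2$, to handle a path whose first vertex has three neighbours of degree four. This inequality fails by a factor of $12/\tau^4$, which is called $\delta$ below.

\subsection{Implications of Theorem~\ref{thm:edge}}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and~\ref{thm:seq}]
The lower bounds were given in Section~\ref{sec:constr}. For the upper bounds we may assume that the minimum degree is at least two, and we average over the edges as in~\cite{DMNNP}. Let $Q=\prod_v\beta(\deg v)\ge(2/\tau)^n$. There are $O(n3^{n/20})=O(Q)$ cycles of length at most $n/20$. As $m\le2n$, Theorem~\ref{thm:edge} leaves at most $40Q$ longer ones. Finally, $Q=2^{m-n}(\tau/2)^\xi\le\tau^n$. When $\xi<0$, Theorem~\ref{thm:seq} follows from the cycle space bound instead.
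\end{proof}

\section{Proof of Theorem~\ref{thm:edge}}\label{sec:proof}

We use the following constants. All numerical inequalities below follow by substituting them.
\begin{align*}
\rho&=\tau^3/6\approx1.037044,& c&=\sqrt{2\rho}\approx1.440169,\\
\delta&=2/(\rho\tau)\approx1.048536,& \eta&=2/\delta-1\approx0.907421,\\
\Lambda&=\delta^2/\eta\approx1.211597,& \varphi&=1/(\Lambda\rho^2)\approx0.767446,\\
\sigma&=\Lambda^2\rho^2/\tau\approx0.858343,& f&=2(\tau-1)/\tau\approx0.912622.
\end{align*}
Let $b(2)=\rho$, $b(3)=c$ and $b(4)=\tau$. Then $\beta(k)=b(k)\delta^{(4-k)/2}$ for $2\le k\le 4$, and $\rho/c<c/\tau$.

A \emph{network} $(H,r,t)$ is a simple graph $H$ that is a union of paths between distinct vertices $r$ and $t$, with each edge labelled \emph{single}, \emph{double} or \emph{forced}. Degrees count double edges twice. They also count an additional \emph{root edge} $rt$, which is not an edge of $H$. We require all degrees to be at most four. A network is \emph{free} if it has no forced edge, and \emph{plain} if all its edges are single.

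Let $p(H)$ be the number of $r$--$t$ paths containing all forced edges, where a path with $j$ double edges is counted $2^j$ times. If $H$ has $F$ forced edges and $D$ double edges, let
$$\Phi_0(H)=\varphi^{F+1}\rho^D\prod_{v\in V(H)}b(\deg v).$$
To obtain $\Phi(H)$, multiply $\Phi_0(H)$ by $f$ if $\deg r=4$, by $\sigma$ if $r$ is incident with a forced edge, and by $1/\delta$ if $t$ is incident with a forced edge. Let $\Psi(H)=\Lambda\Phi(H)$ if $H$ is free, and $\Psi(H)=\Phi(H)$ otherwise. The network is \emph{prime} if $rt\notin E(H)$ and $H+rt$ is $3$-connected.

\begin{proposition}\label{prop}
Every prime network $H$ satisfies $p(H)\le\Psi(H)$.
\end{proposition}

A \emph{lobe} with \emph{ends} $u\ne v$ is a subgraph $L$ that is a union of $u$--$v$ paths, such that each of its other (\emph{inner}) vertices differs from $r$ and $t$ and has all its edges in $L$. Thus $(L,u,v)$ is a network, and its blocks form a chain from $u$ to $v$. The lobe is \emph{proper} if $L\ne H$, and \emph{nontrivial} if it has an inner vertex. Its \emph{type} is the unordered pair $(i,j)$ of the numbers of edges of $L$ at its ends, double edges counting twice. A set $X$ of vertices and edges \emph{guards} $H$ if every nontrivial proper lobe has an inner vertex or an edge in $X$.

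By the decomposition theorem of Trakhtenbrot and Tutte~\cite{Tra,Tut} (see also~\cite{GLLW}), a network with $H$ $2$-connected is of one of two kinds.
\begin{itemize}
\item It is \emph{parallel} if it has at least two \emph{pieces}. The pieces are lobes with ends $r$ and $t$: the edge $rt$ if present, and one lobe for each component of $H-\{r,t\}$.
\item Otherwise it is \emph{rigid}. Then the maximal proper lobes partition $E(H)$, and replacing each of them by an edge gives a prime network.
\end{itemize}
In both cases the degree bound implies that these lobes have type $(1,1)$, $(1,2)$ or $(2,2)$.

Let $L$ be a maximal proper lobe of a rigid network, and let $W=p(L)$. Let $H''$ be obtained by replacing $L$ with a forced edge. If $L$ is not free, then $p(H)=Wp(H'')$. If $L$ is free, let $l=2$ for type $(2,2)$ and $l=1$ otherwise, and let $H'$ be obtained by replacing $L$ with a double or single edge, respectively. Then
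\begin{equation}\label{eq:replace}
p(H)=p(H')+(W-l)\,p(H'').
\end{equation}
Replacing the lobes one by one expresses $p(H)$ as a non-negative combination of the values of $p$ on prime networks.

To record the losses in this process, we assign penalties to vertices. A \emph{core} at $x$ is a free $2$-connected lobe $B$ that has $x$ as an inner vertex and does not contain $t$. A \emph{rail} at an end $v\ne r$ of $B$ is a lobe with end $v$ that meets $B$ only in $v$ and contains all edges at $v$ outside $B$. It is \emph{wide} if it has two edges, or a double edge, at $v$.

The \emph{penalty} $\omega(x)$ is the largest applicable number in the following list, or $1$ if none applies. In (P3)--(P6), $B$ is some core at $x$, with ends $v$ and $w$.
\begin{enumerate}[(P1)]
\item $\rho\Lambda$, if $x$ is an inner vertex of a lobe $L$ such that no path in $L$ from $x$ to an end contains all forced edges of $L$.
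\item $\delta$, if $x$ is incident with a forced edge.
\item $\delta^2$, if there is a non-free rail at $v$ and a wide rail at $w$.
\item $1.06$, if there are wide rails at $v$ and $w$.
\item $\delta$, if there is a non-free rail at $v$, and $w$ has degree two in $B$.
\item $1.012$, if there is a free rail $L$ at $v$ with $p(L)\ge4$, and $w$ has degree two in $B$.
\end{enumerate}
In (P5) and (P6), no root edge is counted at $w$.

The next three lemmas are proved in Section~\ref{sec:post}. Each of them assumes that Proposition~\ref{prop} holds for prime networks with at most $|E(H)|$ edges.

\begin{lemma}\label{lem:free}
Let $(H,r,t)$ be a free $2$-connected network guarded by a set of size at most two. Then $p(H)\le\Psi(H)$.

Suppose moreover that $H$ is plain, $\deg r=4$, and at most one vertex has degree two. Then $p(H)\le0.94\,\Psi(H)$, unless $H$ is rigid and all inner vertices of its proper lobes have degree two.
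\end{lemma}

\begin{lemma}\label{lem:forced}
Let $(H,r,t)$ be a non-free $2$-connected network guarded by a set $X$ of at most two vertices, each of degree at most three. Then $p(H)\le\Phi(H)\prod_{x\in X}\omega(x)$. If $X=\{x\}$, then also $p(H)\le\Lambda\Phi(H)$, unless $x$ has degree two and both its edges are forced.
\end{lemma}

Let $(G,s,t)$ be a prime network and let $H=G-s$. For $x\in N(s)$, the network $H_x=(H,x,t)$ is $2$-connected and guarded by $N(s)\setminus\{x\}$. Let $\omega_x$ denote penalties in $H_x$, and let $\Phi_x$ be $\Phi(H_x)$ with the factor $\sigma$ omitted if it is present.

\begin{lemma}\label{lem:gain}
In this setting, suppose that $H$ has a forced edge and no edge at $s$ is forced. For all distinct $r,x\in N(s)$,
$$p(H_x)\le\bigl(1-2.4(\omega_r(x)-1)\bigr)\,\Phi_x\prod_{y\in N(s)\setminus\{x\}}\omega_x(y).$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop}]
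Let $(G,s,t)$ be a counterexample with the fewest edges.

Suppose first that an edge $su$ is forced. It is the only forced edge at $s$, since $p(G)>0$, and $p(G)=p(H_u)$. We apply Lemma~\ref{lem:free} or~\ref{lem:forced} to $H_u$. If $\deg s=3$, then $\rho^2/c<c/\tau$ gives
$$\frac{p(G)}{\Psi(G)}\le\frac{\max(\Lambda c/\tau,\ \rho\Lambda\cdot\rho/c)}{\varphi c\sigma}=1.$$
If $\deg s=4$, then $s$ has either two single edges or one double edge, and
$$\frac{p(G)}{\Psi(G)}\le\frac{\max((\rho\Lambda c/\tau)^2,\ \rho\Lambda/\tau)}{\varphi\tau f\sigma}<0.88.$$

Hence no edge at $s$ is forced, and $p(G)=\sum_xl_xp(H_x)$, where $l_x$ is the multiplicity of $sx$. Let $\pi_x=l_x\Phi_x/\Phi(G)$. Put $A(2)=c$ and $A(3)=\tau f$, and let $k_x=\deg x-l_x\in\{2,3\}$. Then
$$\pi_x=\frac{l_xA(k_x)}{b(k_x)A(\deg s-1)}\prod_{y\in N(s)}\frac{b(k_y)}{\rho^{l_y-1}b(k_y+l_y)}.$$
The table lists all possibilities. A neighbour is written as $\mathrm D$ if $l_x=2$, and as its degree otherwise. Decimals are rounded up.
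\begin{center}
\begin{tabular}{ll|ll}
neighbours&$\pi_x$&neighbours&$\pi_x$\\\hline
$3,3$&$1/2,\ 1/2$&$4,4,4$&$1/3,\ 1/3,\ 1/3$\\
$3,4$&$1/\tau,\ 1-1/\tau$&$4,4,3$&$0.30655,\ 0.30655,\ 0.36525$\\
$4,4$&$0.4962,\ 0.4962$&$4,3,3$&$0.282,\ 0.336,\ 0.336$\\
$\mathrm D,4$&$1-1/\tau^2,\ 1/\tau^2$&$3,3,3$&$0.309,\ 0.309,\ 0.309$\\
$\mathrm D,3$&$0.648,\ 0.324$&&
\end{tabular}
\end{center}
In every case $\sum\pi_x\le1$, so by Lemma~\ref{lem:free} the network $G$ is not free. We can increase the numbers $\pi_x$ so that they sum to $1$ and each is at least $0.295$.

Let $\omega(x)=\max_{r\ne x}\omega_r(x)$ and $z_x=1-1/\omega(x)$. By Lemma~\ref{lem:gain} and the inequality $3.4\cdot0.295>1$,
$$\frac{p(G)}{\Phi(G)}\le\prod_y\omega(y)\cdot\sum_x\pi_x(1-3.4z_x)\le\frac{1-\sum_xz_x}{\prod_x(1-z_x)}\le1,$$
a contradiction.
\end{proof}

To pass from $b$ to $\beta$, we need a small saving for plain networks.

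\begin{lemma}\label{lem:plain}
Let $(G,s,t)$ be a plain $2$-connected network guarded by a set of size at most two. If $\deg s=4$ and no vertex has degree two, then $p(G)\le0.96\,\Psi(G)$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. By Lemma~\ref{lem:free}, we may assume that $G$ is prime. If the neighbours of $s$ have degrees $4,4,4$, apply the induction hypothesis to each $H_x$. If at least two have degree three, then $\sum\pi_x\le0.954$, and Lemma~\ref{lem:free} suffices.

It remains to treat neighbours $x_1,x_2,z$ of degrees $4,4,3$. Let $R_i=p(H_{x_i})/\Psi(H_{x_i})\le1$. Since $0.30655\cdot1.94+0.36525<0.96$, it is enough to show that $R_1+R_2\le1.94$. We may therefore assume that both $R_i$ exceed $0.94$. By Lemma~\ref{lem:free}, both networks $H_{x_i}$ are rigid, and $z$ is the only inner vertex of their proper lobes.

Let $y,y'$ be the neighbours of $z$ in $H$. If they are not adjacent, replacing $yzy'$ by an edge gives $R_i\le1/\rho<0.97$. Suppose that they are adjacent. Neither of them is $x_1$, as the triangle $yzy'$ and the third edge at $x_1$ would then form a proper lobe of $H_{x_2}$ with inner vertex $x_1$. Similarly, neither is $x_2$. Now $p(H_{x_i})$ is the sum of the values of $p$ on the two prime networks in which the triangle is replaced by a single edge and by a forced edge. Hence $R_i\le\frac{2}{\tau^2}(1+\varphi/\Lambda)<0.97$.
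\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Regard the given edge as the root edge. As $\beta$ is non-decreasing, it suffices to show that every plain network $(G,s,t)$ satisfies
$$p(G)\le q(G):=\frac{\tau^2}{4}\prod_v\beta(\deg v).$$
We use induction on the number of edges. Equality holds for a single edge. If a cutvertex splits $G$ into networks $G_1$ and $G_2$, then $q(G_1)q(G_2)/q(G)$ equals $1$ when the cutvertex has two edges on each side, and $\tau/2$ otherwise. So we may assume that $G$ is $2$-connected.

The same computation bounds $W=p(L)$ for a nontrivial proper lobe $L$. If $I_\beta$ is the product of $\beta(\deg v)$ over its inner vertices, then for types $(1,1)$, $(1,2)$ and $(2,2)$ we have, respectively,
\begin{equation}\label{eq:beta}
W\le\tfrac12\tau I_\beta,\qquad W\le\tfrac12\tau^{3/2}I_\beta,\qquad W\le\tau I_\beta.
\end{equation}

Suppose that $\deg s=4$. For each of the three edges $e$ at $s$, let $G_e$ be the union of the $s$--$t$ paths avoiding $e$. Passing to $G_e$ lowers the degree of $s$. It also lowers the degree of the first other vertex of degree at least three reached along $e$. Thus $q(G_e)\le(4/\tau^3)q(G)$, and
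$$p(G)=\tfrac12\sum_ep(G_e)\le(6/\tau^3)q(G)<q(G).$$
By symmetry, we may now assume that $\deg s=\deg t=3$.

If $G$ is parallel, it has two pieces of type $(1,1)$, at least one of them nontrivial. If they have $W_1$ and $W_2$ paths, then $p(G)\le2W_1W_2\le q(G)$ by~(\ref{eq:beta}).

Let $G$ be rigid, with $h$ nontrivial maximal proper lobes. Apply~(\ref{eq:replace}) to each of them. For the three types, the contribution of the inner vertices of the lobe to $\Phi_0$ is replaced by at most
$$W,\qquad\tfrac c\tau\bigl(1+\varphi(W-1)\bigr)\le0.692\,W,\qquad\rho+\tfrac12\rho\eta(W-2)\le\tfrac12\rho W.$$
By~(\ref{eq:beta}), each of these is at most $I_\beta/\delta$. Since $\Lambda\varphi=\delta^2\tau^2/4$, Proposition~\ref{prop} gives
$$p(G)\le\delta^{2-h-d/2}q(G),$$
where $d\ge2$ is the sum of $4-\deg v$ over the vertices not inner to these lobes.

If $h=0$, then $d$ is even. So we are done unless $h=0$ and $d=2$. In that case $G$ is prime and all vertices other than $s$ and $t$ have degree four. Applying Lemma~\ref{lem:plain} to both networks $H_x$ gives $p(G)\le0.9924\cdot0.96\,\Psi(G)<\Psi(G)/\delta=q(G)$.
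\end{proof}

\section{Postponed proofs}\label{sec:post}

Suppose that the edges at a vertex $z$ are divided into two groups of sizes $i,j\ge1$, counted as for degrees. We write
$$\varepsilon(z)=\frac{b(i+1)b(j+1)}{\rho^2b(i+j)}=\begin{cases}\delta&\text{if }i=j=2,\\1/\rho&\text{otherwise.}\end{cases}$$
When replacing lobes, we discard any network in which $r$ or $t$ is incident with two forced edges, since it has $p=0$.

\subsection{Free lobes}\label{sec:freelobes}

Let $H$ be a $2$-connected network guarded by $X$, where $|X|\le2$. Let $L$ be a nontrivial free lobe that is a piece (if $H$ is parallel) or a maximal proper lobe (if $H$ is rigid). Put $W=p(L)$, and let $I$ be the contribution of the edges and inner vertices of $L$ to $\Phi_0(H)$. Let $J$ and $J'$ be the numbers of cutvertices of $L$ with $\varepsilon=\delta$ and $\varepsilon=1/\rho$, respectively.

Two consecutive blocks of $L$ form a nontrivial lobe. Hence $J+J'$ is at most twice the number of elements of $X$ that are edges or inner vertices of $L$. Every block other than a single edge has $p\ge2$, so either $W=1$ or $W\ge2^{J+1}$.

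Assume that Lemma~\ref{lem:free} holds for the $2$-connected blocks of $L$. Then every block $B$ satisfies $p(B)\le\Lambda\Phi_0(B)$, with equality for single and double edges. If $L$ has type $(i,j)$, multiplying these bounds gives
$$W\le\rho^{-2}b(i+1)b(j+1)\,\delta^J\rho^{-J'}I.$$

For rigid $H$ and $0<\theta\le1$, define the \emph{cost} of the replacement~(\ref{eq:replace}) as
$$C_\theta=\frac{\Phi(H')+\theta(W-l)\Phi(H'')}{\Phi(H)}.$$
The factor $f$ can be lost in $H'$ only for type $(1,2)$. If it is lost in $H''$, then the factor $\sigma<f$ is gained. This yields the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
&lobe&$I$ is at least&$C_\theta$ is at most\\\hline
(a)&$W=1$&$\rho$&$1/\rho$\\
(b)&$(1,1)$, $W\ge2$&$0.978\,W$&$(1+\varphi(W-1))/(0.978\,W)$\\
(c)&$(1,2)$&$\rho^2W/(c\delta^J)$&$\delta^{J+1}(1/f+\theta\varphi(W-1))/W$\\
(d)&$(2,2)$&$\rho W/(2\delta^J)$&$\delta^J(2+\theta\eta(W-2))/W$
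\end{tabular}
\end{center}
Here $J'\ge2$ and $J\le2$ in (b), $J'\ge1$ and $J\le3$ in (c), and $J\le4$ in (d). The bounds remain valid after other maximal lobes have been replaced.

Each cost bound is non-increasing in $W$. In (b) we have $C_1\le0.904$. In (c) we have $C_1\le0.977$ and $C_{1/\Lambda}\le0.907$, and also $C_1\le0.953$ if $W\ge4$. In (d) we have the following upper bounds.
\begin{center}
\begin{tabular}{l|ccccc}
$J$&$0$&$1$&$2$&$3$&$4$\\\hline
$C_1$&$1$&$1$&$1.0231$&$1.0595$&$1.1039$\\
$C_\sigma$, for $W\ge4$&$0.890$&$0.933$&$0.918$&$0.930$&$0.959$\\
$C_{1/\Lambda}$, for $W\ge3$&$0.917$&$0.917$&$0.893$&$0.900$&$0.925$
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
We use induction on the number of edges, so the estimates above are available.

Let $H$ be rigid. It has at most two nontrivial maximal proper lobes, and if there are two, each has $J\le2$. If all of them have $W=l$, they are paths or cycles of single edges. Each is then replaced at cost at most $1$, and Proposition~\ref{prop} applies. Otherwise, first replace a lobe with $W>l$. The networks arising from $H''$ are not free, so their bounds lack the factor $\Lambda$. Hence
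$$p(H)/\Psi(H)\le\max(0.925,\ 0.917\cdot1.0231)<0.94.$$

Now let $H$ be parallel. Each piece satisfies $I\ge\gamma(W+1)$, where $\gamma=1/2$ for a single edge, $\gamma=\rho/3$ for a double edge, and $\gamma=\rho/2$, $0.65$, $0.49$, $0.38$ in cases (a)--(d), respectively. In (d) we used $W\ge3$, which holds because a cycle through $r$ and $t$ is not a piece.

For numbers $W_i\ge1$, the ratio $\sum W_i/\prod(W_i+1)$ is at most $1/2$ for two numbers and at most $3/8$ for three. At most one piece is an edge. Writing $\Pi$ for the product of the values $I$ of the pieces, we obtain the following.
\begin{center}
\begin{tabular}{lll}
pieces&$p(H)/\Pi$ is at most&$\Psi(H)/\Pi$ is at least\\\hline
$(1,1)$, $(1,1)$&$2/\rho$&$2/\rho$\\
$(1,1)$, $(1,2)$&$2.05$&$2.24$\\
$(1,2)$, $(1,2)$&$2.09$&$2.87$\\
$(1,1)$, nontrivial $(2,2)$&$2.64$&$2.87$\\
$(1,1)$, double edge&$2.79$&$2.87$\\
$(1,1)$, $(1,1)$, $(1,1)$&$2.79$&$2.87$
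\end{tabular}
\end{center}
This proves the first claim. Under the additional hypotheses, the first and fifth rows do not occur. In the last row some piece is then in case (b), which improves $2.79$ to $2.23$. So the ratio is always below $0.94$.
\end{proof}

\subsection{Lobes with forced edges}

\begin{proof}[Proof of Lemma~\ref{lem:forced}]
We use induction on the number of edges and assume that $p(H)>0$. For a lobe $L$, let $\omega(L)$ be the product of the penalties of its inner vertices in $X$. The cost of replacing $L$ means $C_1$ if $L$ is free, and $p(L)\Phi(H'')/\Phi(H)$ otherwise. We prove the following claim.
\begin{quote}
$(*)$ Every nontrivial maximal proper lobe $L$ of a rigid $H$, and every nontrivial non-free piece $L$ of a parallel $H$, can be replaced at cost at most $\omega(L)$. This remains true after other maximal lobes have been replaced.
\end{quote}
For rigid $H$, the first assertion of the lemma then follows from Proposition~\ref{prop}. For parallel $H$, exactly one piece is non-free. Once it is a forced edge $rt$ (possibly parallel to another edge), we have $p=1$ and $\Phi\ge\varphi^2c^2\sigma/\delta=1$, as required.

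\emph{Free lobes.} Only case (d) with $J\ge2$ can cost more than $1$. If $J'\ge1$, then $J'\ge2$ and $J=2$, and the extra factor $\rho^{-2}$ makes the cost less than $1$. So let $J'=0$. Each of the $J+1$ blocks is a double edge or is $2$-connected, and each $2$-connected block has an inner vertex in $X$. No two double edges are consecutive, since $X$ has no vertex of degree four.

A $2$-connected block that is neither first nor last gives a penalty of at least $1.06$ by (P4). One such block pays for $J\le3$, and two pay for $J=4$. These blocks exist unless $J=2$ and the middle block is a double edge. In that case, if $t$ is an end of $L$, then $H''$ gains the factor $1/\delta$ and the cost is at most $\delta^2(1+3\eta/\delta)/4<1$. If not, (P6) applies to both outer blocks, and $1.012^2>1.0231$.

\emph{Non-free lobes.} Let $M$ be a non-free union of consecutive blocks $B_1,\ldots,B_k$ of $L$, where $B_i$ has ends $z_{i-1}$ and $z_i$. We have $p(B_i)\le\Lambda R_i\Phi_0(B_i)$, where
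$$R_i=\begin{cases}1&\text{if $B_i$ is free,}\\\Lambda\rho^2&\text{if $B_i$ is a forced edge,}\\\omega(B_i)/\Lambda&\text{otherwise.}\end{cases}$$
The last case is the induction hypothesis. We take $t$ as the second terminal of $B_i$ if $t\in V(B_i)$, so that penalties in $B_i$ do not exceed those in $H$. Multiplying, we see that replacing $M$ with a forced edge costs at most
\begin{equation}\label{eq:chain}
\frac1\Lambda\prod_{i=1}^kR_i\prod_{i=0}^k\varepsilon(z_i),
\end{equation}
apart from changes in the factors attached to $r$ and $t$. At $z_0$ and $z_k$, the two groups are the edges inside and outside $M$.

Suppose that an end $z$ of $M$ is $r$ or $t$, and absorb the change into $\varepsilon(z)$. The factor $f$ can be lost only if $\varepsilon(z)=\delta$, and the adjusted value is then at most $\delta/f<\Lambda$. If the block at $z$ is free, then a factor $\sigma$ or $1/\delta$ is gained. As $\delta\sigma/f<1$, the adjusted value is then at most $\min(\varepsilon(z),1)$.

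An \emph{item} of $L$ is a $2$-connected block, or a cutvertex whose two blocks are both edges. Each item accounts for a different vertex of $X$, so there are one or two items. The \emph{segment} of an item consists of the item and the adjacent blocks that are edges. We evaluate~(\ref{eq:chain}) for a non-free segment $M$.

If the item is a block $B$, each of its two sides contributes at most the following factor.
\begin{center}
\begin{tabular}{l|cccc}
edge on that side&none&single&double&forced\\\hline
factor&$\varepsilon(z)$&$\rho^{-2}$&$\delta^2$&$\Lambda$
\end{tabular}
\end{center}
Here $z$ is the end of $B$ on that side. All these factors are at most $\Lambda$, so for non-free $B$ the cost is at most $\omega(B)$. If $B$ is free, one side is forced, and the cost is at most the factor of the other side. When it exceeds $1$, it is paid by (P5), (P3) or (P1), according as that side has no edge, a double edge or a forced edge. In the first case $z\ne t$ by the preceding adjustment, so $B$ is indeed a core.

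If the item is a vertex $x$, one of its edges is forced. The cost is at most $1/\rho$, $\delta$ or $\rho\Lambda$, according as the other edge is single, double or forced. The last two costs are paid by (P2) and (P1).

If $L$ has two items, first replace a non-free segment. Then replace the segment of the other item, which now contains the new forced edge. The new edge stands for a non-free lobe of $H$, so the appeals to (P1), (P3) and (P5) remain valid. The appeal to (P2) can fail only if the second item is a vertex with one double edge and one single edge in $H$. The first segment then ends in this single edge. Its cost is at most $\rho^{-2}\omega(B)$ for a block $B$, and at most $1/\rho$ for a vertex, whose penalty is at least $\delta$. As $\rho^2>\delta$, a spare factor $\delta$ is left in both cases, and it pays for the second segment. This proves $(*)$.

Finally, a penalty larger than $\Lambda$ was needed only for a vertex item between two forced edges. When $|X|=1$, these are edges of $H$ itself. The same induction therefore gives the second assertion.
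\end{proof}

\subsection{Penalties are repaid}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
If $\omega_r(x)=1$, apply Lemma~\ref{lem:forced}. For (P1)--(P6), we prove the bound with $1-2.4(\omega_r(x)-1)$ replaced by the smaller numbers
$$0,\qquad\sigma,\qquad0.6,\qquad0.85,\qquad\sigma,\qquad0.96,$$
respectively. In (P1), the edges of $L$ on any $x$--$t$ path form a path from $x$ to an end of $L$, so $p(H_x)=0$. In (P2), we have $\Phi(H_x)=\sigma\Phi_x$, and Lemma~\ref{lem:forced} applies.

In the other cases there is a core $B$ with ends $v,w$ and a rail at $v$. Since $H$ is $2$-connected, each component of $H-V(B)$ has a neighbour of $v$, and so contains the other end of the rail. Thus $H-V(B)$ is connected. It contains $t$ and meets every edge outside $B$. As $B-x$ is connected and $t$ is not a cutvertex, $H_x$ is rigid.

Every proper lobe $L$ of $H_x$ containing an edge of $B$ lies in $B$. Indeed, if $B\subseteq L$, then $x$ is an end of $L$ and the other end is a cutvertex of $H$, which is impossible. Otherwise both ends of $L$ lie in the $2$-connected graph $B$, and so $L$ avoids $H-V(B)$. Consequently each rail extends to a maximal proper lobe of $H_x$ that is again a rail, and we pass to these. This preserves wideness and forced edges. If a rail stays free, its value of $p$ does not decrease. Unless stated otherwise, the maximal lobes are replaced using $(*)$, which accounts for the product of penalties in the lemma.

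\emph{Cases (P3) and (P4).} Every $x$--$t$ path traverses exactly one of the two rails. By the bounds on $I$ in (c) and (d), replacing a free wide rail with a single edge multiplies $\Phi$ by at most
$$\frac{4\delta^J}{\tau^2W}\le\frac2{\tau^2}<0.6.$$
If both rails are non-free, then $p(H_x)=0$. If exactly one is, the other is unused, and replacing it with a single edge gives the factor $0.6$. If both are free, replace both with single edges. This divides $p$ by at most the larger of their two values of $W$, and gives the factor $8\delta^4/\tau^4<0.85$.

\emph{Case (P5).} Replace only the maximal lobes outside $B$, and let $K$ be one of the resulting networks. The rail has become a forced edge $vu$, and every nontrivial proper lobe of $K$ lies in $B$. It suffices to show that $p(K)\le\sigma\Phi(K)$, and we may assume that $p(K)>0$.

The blocks of $O=K-(V(B)\setminus\{w\})$ form a chain from $u$ to $w$. Let $O_1$ be the first block, with ends $u$ and $z$. Then $t\in V(O_1)\setminus\{z\}$, as otherwise $O_1+vu$ would be a nontrivial lobe. Hence either $z=w$, or the rest of $O$ is one edge $zw$. Every counted path consists of an $x$--$v$ path in $B$, the edge $vu$, and a $u$--$t$ path in $O_1$.

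Regard $B$ as the free network $(B,x,v)$. It is guarded by $w$ together with the inner vertices of the core in $N(s)\setminus\{x\}$. Since $r$ is not such a vertex, this set has size at most two. Thus $p(B)\le\Lambda\Phi(B)$ by Lemma~\ref{lem:free}.

If $t=u$, then $O$ is a lobe, and so it is one edge, which is not forced. Then
$$p(K)\le\Lambda\Phi(B)\le\frac{\Lambda\rho\delta}{\varphi c^2}\Phi(K)=\frac\sigma\rho\Phi(K).$$

Otherwise $(O_1,u,t)$ is a $2$-connected network guarded by $\{z\}$. If $z\ne w$, then $zw$ is not forced, and $\Phi(B)\Phi(O_1)\le(\rho/\tau)\Phi(K)$. Lemmas~\ref{lem:free} and~\ref{lem:forced} give
$$p(K)\le\Lambda\cdot\rho\Lambda\cdot(\rho/\tau)\Phi(K)=\sigma\Phi(K).$$
If $z=w$, then $w$ has degree two in both $B$ and $O_1$, and $\Phi(B)\Phi(O_1)\le(\rho^2/\tau)\Phi(K)$. The same lemmas give $p(K)\le\Lambda^2(\rho^2/\tau)\Phi(K)=\sigma\Phi(K)$, unless both edges of $O_1$ at $w$ are forced.

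In that exceptional case we lose a factor $\rho$, but the counted paths do not use $w$ within $B$. Let $B'$ be obtained from $B-w$ by joining the two neighbours of $w$ with a single edge, if they are not already adjacent. Then $B'$ is an edge or is $2$-connected, and the edge between these neighbours takes the place of $w$ in the guarding set. Hence $p(B')\le\Lambda\Phi(B')\le\Lambda\Phi(B)/\rho$, which recovers the loss.

\emph{Case (P6).} If the maximal rail at $v$ is not free, the argument for (P5) applies. Otherwise, replace it using~(\ref{eq:replace}). The argument for (P5) gives a factor $\sigma$ for the term $H''$. The total factor is therefore at most $C_\sigma$, which is less than $0.96$ by Section~\ref{sec:freelobes}, since $W\ge4$.
\end{proof}

\end{document}
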